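\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of Perfect $L_p$ Sampling in Distributed Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stream of insertions to a vector $f\in\mathbb{R}^n$ is split among $k$ servers, and a coordinator must hold, at every time, an index that equals $i$ with probability $f_i^p/\|f\|_p^p\pm 1/\poly(n)$. Lin, Song, Woodruff, Xie, and Zhou showed that $k^{\max(1,p-1)}\cdot\polylog(n)$ bits of communication suffice for every $p\ge1$. We give a short, self-contained proof. Our protocol is rejection sampling on a shared list of random coordinates and thresholds, and its analysis needs only the Chernoff bound, one integral, and a harmonic sum. It sends $O(k^{\max(1,p-1)}\log^4 n)$ bits in every execution. Keeping more than one sample also recovers their adversarially robust protocol for $F_p$ estimation, without difference estimators.
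\end{abstract}

\section{Introduction}
In the \emph{distributed monitoring model}~\cite{CMY11}, each of $k$ servers has a two-way channel to a coordinator. At each time $t\in[m]$, one server receives an item of $[n]$. We write $f^{(t)}_i$ for the number of copies of $i$ received up to time $t$ by all servers together. The coordinator must keep an up-to-date answer to a question about $f^{(t)}$, and the cost is the number of bits exchanged over the whole stream. Well-studied questions include counting~\cite{HYZ12,CSS25}, heavy hitters, and frequency moments~\cite{WZ12,HXZW25,WXZ26}.

\paragraph{Perfect $L_p$ sampler.}
Here the answer is a random coordinate, weighted by the $p$-th power of its frequency.

\begin{definition}[Continuous perfect $L_p$ sampler~\cite{LSWXZ25}]
Let $C>0$ be a constant, as large as desired. A protocol is a continuous perfect $L_p$ sampler if, for every fixed stream, every $t\in[m]$, and every $i\in[n]$, the coordinator outputs $i$ at time $t$ with probability
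\[
\frac{(f_i^{(t)})^p}{\|f^{(t)}\|_p^p}\pm n^{-C}.
\]
\end{definition}

For $p=1$ it is enough to maintain a uniformly random update~\cite{CMYZ12,JSTW19}. For $p>1$ the weight of an update depends on a global frequency, which the receiving server does not know. Lin, Song, Woodruff, Xie, and Zhou~\cite{LSWXZ25} solved the problem for all $p\ge1$, with communication that they showed to be optimal up to $\polylog(n)$ factors. Their sampler compares approximate counts, and much of its proof is spent keeping the approximation errors from biasing the output. This suggests a question:
\begin{quote}
Can a perfect sampler be built from events that are cheap to detect exactly?
\end{quote}

\subsection{Our Contributions}
We show that it can, which gives a new proof of the main theorem of~\cite{LSWXZ25}.

\begin{theorem}[cf.\ Theorem 1.2 of~\cite{LSWXZ25}]\label{thm:main}
For every constant $p\ge1$, there is a continuous perfect $L_p$ sampler for streams of length $m=\poly(n)$ over $[n]$ on $k$ servers that sends $O(k^{\max(1,p-1)}\log^4 n)$ bits in every execution.
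\end{theorem}

Section~\ref{sec:sampler} contains the whole proof. The analysis in~\cite{LSWXZ25} bounds the expected communication of a protocol with shared randomness. Our bound is a worst-case one, and it also holds with private randomness. The theorem concerns communication only; our servers use $\poly(n)$ time and memory, which we do not try to reduce.

\paragraph{Moment estimation and adversarial robustness.}
A protocol is \emph{adversarially robust}~\cite{BJWY20,XZH23} if it remains correct when each update, and the server receiving it, is chosen after seeing all earlier outputs. The principal application in~\cite{LSWXZ25} is robust tracking of $F_p=\|f\|_p^p$, which they obtain by building difference estimators from the sampler. We obtain it in Section~\ref{sec:robust} by letting our sampler keep $O(\eps^{-2}\log n)$ samples.

\begin{theorem}[cf.\ Theorem 1.4 of~\cite{LSWXZ25}]\label{thm:robust}
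For every constant $p\ge2$, every $\eps\in(0,1)$, and $m=\poly(n)$, there is an adversarially robust protocol with shared randomness that, with probability $1-1/\poly(n)$, outputs $(1\pm\eps)\|f^{(t)}\|_p^p$ at all times $t\in[m]$. It sends $O(k^{p-1}\eps^{-2}\log^4 n)$ bits in expectation.
\end{theorem}

\paragraph{Comparison with \cite{LSWXZ25}.}
Theirs is the only earlier continuous sampler for $p>1$ that we know of. Like the streaming sampler of~\cite{JW18} and the one-shot protocol of~\cite{EKMWZ24}, it scales $f$ by exponential random variables and looks for the largest coordinate. A level-set algorithm finds candidates, and a statistical test decides whether the leader is far enough ahead. To decouple the test from the identity of the leader, the proof duplicates coordinates and adds a second exponential scaling. That scaling in turn calls for geometric mean estimators, truncated Taylor series, and an amortization over near-ties. The proof also imports an $F_p$ tracker~\cite{WZ12}, randomized counters~\cite{HYZ12}, and two lemmas of~\cite{JW18}. None of these steps or results is needed below. In particular, our sampler never compares two frequencies and has no subroutine for estimating a norm.

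\subsection{Technical Overview}

\paragraph{Rejection sampling.}
A \emph{dart} consists of a uniform coordinate $a$ and a threshold $\theta$ whose $p$-th power is uniform in $(0,m^p]$. It is \emph{covered} once $f_a\ge\theta$. In a list of independent darts, the first covered one is an exact $L_p$ sample. Rejection sampling from a shared list is familiar from correlated rounding~\cite{KT02} and weighted minwise hashing~\cite{Shr16,Chr20}, and we take the word ``dart'' from~\cite{Chr20}. It is useful here because a count is compared with a \emph{fixed number}. The countdown technique of Cormode, Muthukrishnan, and Yi~\cite{CMY11} detects the exact moment of such a crossing with $O(k\log n)$ messages.

\paragraph{Letting darts sleep.}
The list has polynomial length, so we start the countdown of a dart only when its count is within a constant factor of $\theta$. Until then, each server skips its first $\theta/2k$ copies of $a$ and reports a sparse random subset of the rest. Both devices are known: discarding local counts below a $1/k$ fraction of the target is the thresholding step of~\cite{HXZW25}, and random reports are standard in distributed counting~\cite{CMY11,HYZ12,CSS25}.

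\paragraph{Core insight.}
What we add is the accounting that joins these pieces. Averaged over its threshold, a dart costs $O(k^{\max(1,p-1)}\log n)$ messages \emph{times its probability of being covered}. The $r$-th dart is dropped once an earlier dart is covered, and this happens before that probability exceeds $O(\log n)/r$. The cost of the entire list is therefore a harmonic sum.

\subsection{Preliminaries}
We assume $n\ge2$. Hidden constants may depend on $p$, on $C$, and on the exponent in $m=\poly(n)$. For a constant $c_0$ that is large in terms of these, put
\[
K=k^{\max(1,p-1)},\qquad N=nm^p,\qquad L=\lceil c_0\ln n\rceil,\qquad \delta=e^{-L/24}.
\]
As usual in distributed monitoring, a server may start an exchange when it receives an update, and the exchange finishes before anything else happens. All our messages have $O(\log n)$ bits. We first allow shared randomness and remove it in Section~\ref{sec:finish}.

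\begin{fact}[Chernoff--Hoeffding bounds]\label{fact:chernoff}
Let $X$ be a sum of $T$ independent random variables in $[0,1]$, and let $\eta\in(0,1]$ and $\mu>0$. If $\E X\le\mu$, then $\Pr[X\ge(1+\eta)\mu]\le e^{-\eta^2\mu/3}$. If $\E X\ge\mu$, then $\Pr[X\le(1-\eta)\mu]\le e^{-\eta^2\mu/2}$. In all cases $\Pr[|X-\E X|\ge\eta T]\le2e^{-2\eta^2T}$.
\end{fact}

\section{Perfect \texorpdfstring{$L_p$}{Lp} Sampler}\label{sec:sampler}
A \emph{dart} is a pair $(a,\theta)$ of independent random variables, where $a$ is uniform in $[n]$ and $\theta\in(0,m]$ satisfies $\Pr[\theta\le x]=(x/m)^p$. It is \emph{covered at time $t$} if $f_a^{(t)}\ge\theta$. For a fixed stream,
\begin{equation}\label{eq:dart}
\Pr[a=i\text{ and covered at time }t]=\frac{(f_i^{(t)})^p}{N},
\qquad
\Pr[\text{covered at time }t]=q_t:=\frac{\|f^{(t)}\|_p^p}{N}.
\end{equation}
Note that $q_0=0$ and $1/N=q_1\le\dots\le q_m<1$. We monitor one dart in Section~\ref{sec:alarm} and a list of darts in Section~\ref{sec:list}, and we conclude in Section~\ref{sec:finish}.

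\subsection{Monitoring One Dart}\label{sec:alarm}
We begin with the countdown, which follows~\cite{CMY11}. We include its proof.

\begin{lemma}[Countdown]\label{lem:countdown}
For every $(a,\theta)$ there is a deterministic protocol that can be started at any time, sends $O(k\log n)$ messages, and stops at the first time from then on at which $f_a\ge\theta$.
\end{lemma}
\begin{proof}
The protocol works in rounds. To begin a round, the coordinator collects the $k$ local counts of $a$ and computes the integer $\Delta=\lceil\theta\rceil-f_a$. It stops if $\Delta\le0$, and otherwise announces $b=\lceil\Delta/2k\rceil$. Each server then sends a signal for every $b$ new copies of $a$ that it receives. The next round begins as soon as the number $z$ of signals satisfies $zb\ge\Delta/2$, which takes at most $k$ signals.

While $zb<\Delta/2$, at most $zb+k(b-1)<\Delta$ copies have arrived in the round, so $f_a<\theta$. Hence the protocol does not stop late. Each round costs $O(k)$ messages, and each completed round at least halves $\Delta$, which starts at no more than $m$.
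\end{proof}

Algorithm~\ref{alg:alarm} postpones the countdown until it is likely to be needed.

\begin{algorithm}[!htb]
\caption{Alarm for a dart $(a,\theta)$ known to all parties}\label{alg:alarm}
\begin{algorithmic}[1]
\State Each server skips its first $\lfloor\theta/2k\rfloor$ copies of $a$. For each later copy, it sends a \emph{ping} independently with probability $\rho=\min(1,L/\theta)$.
\State Once it has at least $\rho\theta/4$ pings, the coordinator \emph{wakes} the dart: it turns off the pings and starts the countdown.
\State When the countdown stops, the alarm \emph{fires}. The coordinator tells all servers, and the alarm is silent from then on.
\end{algorithmic}
\end{algorithm}

An alarm never fires before its dart is covered. We call it \emph{late} if, at some time, the dart is covered and the alarm has not fired. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:alarm}
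There is $B=O(K\log n)$ such that, on every fixed stream, the alarm of a random dart
\begin{enumerate}
\item is late with probability at most $\delta$;
\item always sends at most $B$ messages;
\item sends at most $Bq_t$ messages in expectation during the first $t$ updates, for every $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $(a,\theta)$ and $t$, and let $x=f_a^{(t)}$. Let $P$ be the number of pings that the first $t$ updates would produce if pings were never turned off. The dart is woken by time $t$ if and only if $P\ge\rho\theta/4$. The servers skip at most $\theta/2$ copies in total, so $\rho(x-\theta/2)\le\E P\le\rho x$. It follows that
\begin{equation}\label{eq:wake}
\Pr[\text{not woken by time }t]\le\delta\ \text{ if }\theta\le x,
\qquad
\Pr[\text{woken by time }t]\le\delta\ \text{ if }\theta\ge8x.
\end{equation}
Indeed, if $\rho=1$, then $P=\E P$ and both probabilities are zero. Otherwise $\rho\theta=L$, and we use Fact~\ref{fact:chernoff} with $(\mu,\eta)=(L/2,1/2)$ and $(L/8,1)$, respectively.

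Part 1 follows from Lemma~\ref{lem:countdown} and the first bound in~\eqref{eq:wake}, applied at the first time the dart is covered. Part 2 holds because there are at most $L$ pings, followed by $O(k\log n)$ messages if the dart is woken.

For part 3, fix only $a$. If $x=0$, nothing has been sent. Otherwise let $w=(x/m)^p\ge m^{-p}\ge\delta$. The ratio $u=\theta/x$ has density at most $w\,pu^{p-1}$ on $(0,\infty)$. By~\eqref{eq:wake}, the dart is woken by time $t$ with probability at most $8^pw+\delta=O(w)$, so the messages other than pings contribute $O(wk\log n)$. Given $u$, the expected number of pings is at most $\min(L,\rho x)\le L\min(1,1/u)$. There are no pings when $u\ge2k$, since then every copy so far has been skipped. So the pings contribute at most
\[
Lw\left(1+p\int_1^{2k}u^{p-2}\,du\right)\le Lw\left(1+p\,(2k)^{\max(1,p-1)}\right)=O(wK\log n).
\]
Finally, the average of $w$ over $a$ is $q_t$.
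\end{proof}

\subsection{Sampler Construction}\label{sec:list}
Algorithm~\ref{alg:sampler} runs a list of alarms and drops all those that come after a fired one. Messages carry the index of their alarm. Every party knows $r^*$, because firings are announced. The inner loop is run by the server that received the update, so a silent alarm costs nothing.

\begin{algorithm}[!htb]
\caption{Continuous perfect $L_p$ sampler}\label{alg:sampler}
\begin{algorithmic}[1]
\State Draw $R=\lceil LN\rceil$ independent darts $(a_1,\theta_1),\dots,(a_R,\theta_R)$ from shared randomness.
\State $r^*\gets R+1$
\For{each update}
\For{$r=1,2,\dots$, as long as $r<r^*$}
\State Pass the update to alarm $r$, and finish any exchange that this causes.
\State If alarm $r$ fires, set $r^*\gets r$.\label{line:fire}
\EndFor
\State The current output is $a_{r^*}$, where $a_{R+1}=1$.
\EndFor
\end{algorithmic}
\end{algorithm}

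For the analysis, fix the stream and imagine that every alarm is run on all of it. These $R$ \emph{full runs} are independent. Since $r^*$ never increases, the algorithm executes an initial segment of each. After update $t$, the value $r^*$ is the least index whose full run has fired, if there is one, and that update was passed only to alarms $r\le r^*$.

Let $\mathcal{E}$ be the event that no full run is late and that, for every $t\in[m]$, one of the first $\lceil L/q_t\rceil\le R$ darts is covered at time $t$. By Lemma~\ref{lem:alarm} and $(1-q_t)^{L/q_t}\le e^{-L}\le\delta$,
\[
\Pr[\neg\mathcal{E}]\le(R+m)\delta.
\]

\paragraph{Correctness.}
On $\mathcal{E}$, the algorithm performs ordinary rejection sampling.

\begin{lemma}\label{lem:correct}
At time $t$, Algorithm~\ref{alg:sampler} outputs $i$ with probability $(f_i^{(t)})^p/\|f^{(t)}\|_p^p\pm(R+m)\delta$.
\end{lemma}
\begin{proof}
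Extend the list to an infinite sequence of independent darts. By~\eqref{eq:dart}, the first dart in the sequence that is covered at time $t$ has coordinate $i$ with probability
\[
\sum_{r\ge1}(1-q_t)^{r-1}\,\frac{(f_i^{(t)})^p}{N}=\frac{(f_i^{(t)})^p}{\|f^{(t)}\|_p^p}.
\]
On $\mathcal{E}$, the index of this dart is $r^*$.
\end{proof}

\paragraph{Communication cost.}
We now add up the costs of the alarms.

\begin{lemma}\label{lem:cost}
With probability at least $1-(R+m+1)\delta$, Algorithm~\ref{alg:sampler} sends at most $M=4BL(1+\ln R)$ messages.
\end{lemma}
\begin{proof}
On $\mathcal{E}$, update $t$ is passed to alarm $r$ only if $r\le\lceil L/q_t\rceil\le2L/q_t$. Let $t_r$ be the last time in $\{0,\dots,m\}$ with $q_{t_r}\le2L/r$, and let $X_r$ count the messages in the full run of alarm $r$ up to time $t_r$. Then on $\mathcal{E}$ the algorithm sends at most $\sum_rX_r$ messages.

The times $t_r$ depend only on the stream, so the variables $X_r/B$ are independent. By Lemma~\ref{lem:alarm} they lie in $[0,1]$, and
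\[
\sum_{r=1}^R\E[X_r/B]\le\sum_{r=1}^R\frac{2L}{r}\le2L(1+\ln R).
\]
Fact~\ref{fact:chernoff} with $\eta=1$ gives $\Pr[\sum_rX_r\ge M]\le e^{-2L/3}\le\delta$.
\end{proof}

\subsection{Putting it All Together}\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:sampler}, and let the coordinator halt all servers if the number of messages exceeds $M$. Every execution then has $M+O(k)=O(K\log^3n)$ messages, and hence $O(K\log^4n)$ bits. By Lemmas~\ref{lem:correct} and~\ref{lem:cost}, each output probability is within $2(R+m+1)\delta$ of its target. This is at most $n^{-C}$ when $c_0$ is large enough.

To remove the shared randomness, we use Newman's argument~\cite{New91}. We may assume $k<m$, since otherwise the servers can forward every update. There are then $2^{\poly(n)}$ triples consisting of a stream, a time $t$, and an index $i$. Draw $T$ independent settings of all the randomness in the protocol. For a given triple, the fraction of settings that output $i$ at time $t$ is within $n^{-C}$ of its mean, except with probability $2\exp(-2Tn^{-2C})$. So for some $T=\poly(n)$, one table of $T$ settings works for all triples. We build this table into the protocol. The coordinator picks a uniform entry and announces its position, using $O(k\log n)$ bits. The error is now at most $2n^{-C}$, and $C$ was arbitrary.
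\end{proof}

\paragraph{Estimating the sampled frequency.}
The sampler of~\cite{LSWXZ25} can also estimate the frequency of its output. Here the threshold does so at no cost. Given that the first covered dart has coordinate $i$, its threshold satisfies $\Pr[\theta\le uf_i]=u^p$ for $u\in[0,1]$. Hence $\frac{p+1}{p}\theta$ has mean $f_i$ and variance $\frac{f_i^2}{p(p+2)}$. Algorithm~\ref{alg:sampler} holds this dart whenever $\mathcal{E}$ occurs.

\section{Adversarially Robust \texorpdfstring{$F_p$}{Fp} Estimation}\label{sec:robust}
We now prove Theorem~\ref{thm:robust}. We may assume $\eps^{-2}\le m$, since otherwise the servers can forward every update. By rescaling, it suffices to achieve relative error $O(\eps)$ for $\eps\le1/4$. Let $s=\lceil L/\eps^2\rceil$. We make three changes to Algorithm~\ref{alg:sampler}:
\begin{itemize}
\item the list has $R=\lceil2sN\rceil=\poly(n)$ darts;
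\item line~\ref{line:fire} sets $r^*$ to the $s$-th smallest index of a fired alarm, or to $R+1$ if fewer than $s$ have fired;
\item the output is $sN/r^*$.
\end{itemize}
As before, after update $t$ the value $r^*$ is the $s$-th smallest index whose full run has fired (or $R+1$), and that update was passed only to alarms $r\le r^*$. Fix the coins of the adversary. Each update is then a function of which full runs fired at which earlier times. The quantity $q_t=\|f^{(t)}\|_p^p/N$ is now random.

We first show that adaptivity cannot hurt a single alarm. As in sketch switching~\cite{BJWY20}, the reason is that an alarm affects the output only when its work is done.

\begin{lemma}\label{lem:adaptive}
Each full run is late with probability at most $\delta$. For every $y>0$, the expected number of messages it sends at times $t$ with $q_t\le y$ is at most $By$.
\end{lemma}
\begin{proof}
Consider alarm $r$, and condition on the darts and coins of all other alarms. Let $S$ be the stream that the adversary produces if alarm $r$ is treated as never firing. This is a fixed stream. The real stream agrees with $S$ up to and including the update at which alarm $r$ fires, and throughout if it never fires. So the alarm sends the same messages on both streams, and it is late on one if and only if it is late on the other. Apply Lemma~\ref{lem:alarm} to $S$ and the last time at which $S$ has $q_t\le y$.
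\end{proof}

Next we show that the adversary influences the covering of darts only through the numbers $q_t$. This parallels the symmetry argument of~\cite{CSS25} for counting.

\begin{lemma}\label{lem:accuracy}
With probability at least $1-\poly(n)\,e^{-\Omega(L)}$, we have $r^*=(1\pm3\eps)s/q_t$ after every update $t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:adaptive}, except with probability $R\delta$, the stream and the outputs are those of the ideal game in which each alarm fires exactly when its dart becomes covered. In that game, condition on which darts were covered at each time before $t$. This determines the first $t$ updates, and it constrains each dart separately. The remaining darts are thus independent, each conditioned only on being uncovered at time $t-1$. Each becomes covered at time $t$ with probability $(q_t-q_{t-1})/(1-q_{t-1})$.

The same transition probabilities arise if we draw independent uniform $U_1,U_2,\ldots\in[0,1]$ and declare dart $r$ covered at time $t$ when $U_r\le q_t$. So we may analyze this game instead. Let $r(y)$ be the position of the $s$-th term $U_r$ that is at most $y$. The function $r(\cdot)$ is nonincreasing and does not depend on the adversary, and $r^*=\min(r(q_t),R+1)$.

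Fix $y\in(0,1]$. The expected number of terms $U_r\le y$ is at most $(1-\eps)s$ among the first $\lfloor(1-\eps)s/y\rfloor$, and at least $(1+\eps)s-1\ge(1+\eps/2)s$ among the first $\lfloor(1+\eps)s/y\rfloor$. By Fact~\ref{fact:chernoff}, $r(y)=(1\pm\eps)s/y$ except with probability $e^{-\Omega(\eps^2s)}\le e^{-\Omega(L)}$. Take a union bound over $y=(1+\eps)^{-j}$ for $0\le j\le\lceil\log_{1+\eps}N\rceil$. Monotonicity then gives $r(y)=(1\pm3\eps)s/y$ for all $y\in[1/N,1]$ at once. In particular $r(q_t)\le2sN\le R$, so $r^*=r(q_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Choose $c_0$ so that the event in Lemma~\ref{lem:accuracy} fails with probability at most $n^{-C}/R$. On that event, the output is $(1\pm O(\eps))Nq_t=(1\pm O(\eps))\|f^{(t)}\|_p^p$ at all times, and update $t$ is passed to alarm $r$ only if $q_t\le2s/r$. Outside it, at most $RB$ messages are sent. By Lemma~\ref{lem:adaptive}, the expected number of messages is at most
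\[
\sum_{r=1}^R\frac{2sB}{r}+B=O(K\eps^{-2}\log^3n).
\]
Each has $O(\log n)$ bits, and $K=k^{p-1}$ for $p\ge2$.
\end{proof}

\end{document}
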